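# Exact iterated-logarithm laws for the volume and heat kernel of the three-dimensional uniform spanning tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact order of the largest and smallest almost sure fluctuations of ball volumes and of quenched return probabilities in the uniform spanning tree of $\mathbb Z^3$. We also prove matching upper and lower bounds for all four tails. This settles the question of the optimal log-log exponents left open by Shiraishi and Watanabe.

## 1. Introduction

Let $U$ be the uniform spanning tree of $\mathbb Z^3$, with graph metric $d$ and closed balls $B(x,r)$. Let $\mu(x)$ be the degree of $x$ in $U$, and let $p_n(x,y)=P_x(X_n=y)/\mu(y)$ be the heat kernel of simple random walk on $U$. Write
$$V(r)=|B(0,r)|,\qquad q_n=p_{2n}(0,0).$$
Let $\beta\in(1,5/3]$ be the growth exponent of three-dimensional loop-erased random walk [8, 14]. Cai [5] recently proved $\beta\ge3/2$, and simulations give $\beta\approx1.624$ [17].

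**Previous results.** The estimates of Angel, Croydon, Hernandez-Torres and Shiraishi [1] show that $V(r)$ and $q_n$ lie within unspecified log-log powers of $r^{3/\beta}$ and $n^{-3/(3+\beta)}$. Following the planar work of Barlow, Croydon and Kumagai [3], Shiraishi and Watanabe [15] showed that such corrections occur: for some $a_1,\dots,a_4>0$, almost surely
$$\begin{aligned}
&\liminf\,(\log\log n)^{a_1}n^{\frac3{3+\beta}}q_n=0, &&\limsup\,(\log\log n)^{-a_2}n^{\frac3{3+\beta}}q_n=\infty,\\
&\liminf\,(\log\log r)^{a_3}r^{-\frac3\beta}V(r)=0, &&\limsup\,(\log\log r)^{-a_4}r^{-\frac3\beta}V(r)=\infty .
\end{aligned}\tag{1.1}$$
They state $a_1=\frac{\beta-1}{3+\beta}\approx0.13$, $a_3=\frac{3-\beta}\beta$ and $a_4=\frac{\beta-1}\beta\approx0.38$, with $a_2$ unspecified. They leave the optimal exponents open [15, Remark 1.4], and I know of no later improvement.

**New results.** Put
$$\varphi(t)=\begin{cases}t,&\beta>3/2,\\ t/(\log t)^3,&\beta=3/2,\\ t^{3(\beta-1)/\beta},&\beta<3/2.\end{cases}$$
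The first case is the expected one, and [5] excludes the third. We treat all three, so the proofs do not depend on [5].

**Theorem 1.** *There are deterministic constants $c_1,\dots,c_4\in(0,\infty)$ such that, almost surely,*
$$\liminf_{n\to\infty}\,(\log\log n)\,n^{\frac3{3+\beta}}q_n=c_1,\qquad
\limsup_{n\to\infty}\frac{n^{\frac3{3+\beta}}q_n}{(\log\log n)^{\frac{3-\beta}{3+\beta}}}=c_2,$$
$$\liminf_{r\to\infty}\,(\log\log r)^{\frac{3-\beta}\beta}\,\frac{V(r)}{r^{3/\beta}}=c_3,\qquad
\limsup_{r\to\infty}\frac{V(r)}{r^{3/\beta}\varphi(\log\log r)}=c_4 .$$

Given $\beta\ge3/2$, the statements (1.1) therefore hold exactly when
$$a_1<1,\qquad a_2<\tfrac{3-\beta}{3+\beta},\qquad a_3<\tfrac{3-\beta}{\beta},\qquad a_4<1 .$$

**Theorem 2.** *There are $c,C>0$ such that, for $C\le t\le r^c$ (respectively $C\le t\le n^c$), each of the following events has probability between $e^{-Ct}$ and $e^{-ct}$:*
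$$q_n\le n^{-\frac3{3+\beta}}t^{-1},\qquad q_n\ge n^{-\frac3{3+\beta}}t^{\frac{3-\beta}{3+\beta}},\qquad V(r)\le r^{\frac3\beta}t^{-\frac{3-\beta}\beta},\qquad V(r)\ge r^{\frac3\beta}\varphi(t).$$

Two statements in the body of [15] conflict with these theorems; neither affects its main theorems. Theorem 4.9 there claims the endpoint $a_3=(3-\beta)/\beta$, which Theorem 1 disproves. Its proof drops a factor $\log N$ from the exponent of a probability bound. In Proposition 3.1 there, the exponent $(\beta-1)/\beta$ should be $\beta/(\beta-1)$, as the substitution in its proof shows.

**Method.** The upper bounds on probabilities come from a Peierls argument in which negative association replaces independence. For the lower bounds, we show that $U$ can be made to follow any tree of $k$ cubes, of varying sizes, with probability at least $e^{-Ck}$. Steering through Wilson's algorithm is the idea of [3, 15], and Section 6 is a variant of their spiral. Their comb is not optimal, and we replace it by a multiscale H-tree. The resistance arguments in Sections 2, 4 and 6 are of the standard kind developed in [2, 7].

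## 2. Notation and tools

Let $\Lambda(x,t)=\{y\in\mathbb Z^3:|y-x|_\infty\le t\}$ and $\Lambda(t)=\Lambda(0,t)$. Distance and diameter refer to $|\cdot|_\infty$ unless $d$ is mentioned. Paths are self-avoiding, and $|\gamma|$ is the length of $\gamma$. Constants $a,c,C$ may change from line to line.

The tree $U$ is one-ended [12]. The *future* of $x$ is the infinite path from $x$. The *past* of $x$ is the set of vertices whose futures contain $x$. For $A\subset\mathbb Z^3$ with finite complement, let $F_A$ be the uniform spanning tree of the graph obtained by identifying $A$ to one vertex. We view $F_A$ as a set of lattice edges.

Besides standard random walk estimates [9], we use four facts.

**(F1)** [1, Theorem 1.6 and Proposition 6.1]. For $t>0$ and $\lambda\ge1$,
$$\mathbf P\big(V(t^\beta)<\lambda^{-1}t^3\big)+\mathbf P\big(B(0,\lambda^{-1}t^\beta)\not\subset\Lambda(t)\big)\le Ce^{-c\lambda^a}.$$
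(Both events are empty for $t<1$.)

**(F2)** [13, Lemma 3.3]; see also [10, Lemma 2.6]. Let $t>s>1$. A simple random walk started in $\Lambda(s)$ leaves $\Lambda(t)$ before hitting an independent infinite loop-erased walk from $0$ with probability at most $C(s/t)^a$.

**(F3)** [6], [11, Sections 6–7]. If $E_1,\dots,E_n$ depend on disjoint finite sets of edges of $U$, and are all increasing or all decreasing, then $\mathbf P(\bigcap E_i)\le\prod\mathbf P(E_i)$. Also, $F_A$ and $U$ can be coupled so that $F_A\subset U$.

**(F4)** [4, 16]. Let $A_R$ be the union of the futures of all vertices outside $\Lambda(R)$, and let $\mathcal G_R$ be the $\sigma$-field generated by these futures. Reveal them, and then reveal the futures of further vertices, chosen adaptively. If $A$ is the set of vertices revealed, then by Wilson's algorithm the remaining edges have the law of $F_A$. The path in $F_A$ from a vertex to $A$ is a loop-erased random walk. The law of $U$ is ergodic under translations.

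Let $\Pi$ be the transition operator of the walk on $U$, let $\Delta=I-\Pi$, and let $\|\cdot\|$ be the norm of $\ell^2(\mu)$. Put $\mathcal E(f)=\langle f,\Delta f\rangle=\sum_{xy\in U}(f(x)-f(y))^2$. By Cauchy–Schwarz,
$$|f(x)-f(y)|^2\le d(x,y)\,\mathcal E(f),\tag{2.1}$$
and here the energy may be restricted to the geodesic from $x$ to $y$.

The sequence $q_n=\|p_n(0,\cdot)\|^2$ is non-increasing. The function $u_n=\Pi^n(I+\Pi)^2p_n(0,\cdot)$ is non-negative and has $\sum u_n\mu=4$. It satisfies
$$u_n(0)\ge q_n,\qquad \langle u_n,\Delta^iu_n\rangle\le Cn^{-i}q_n\quad(0\le i\le3),\tag{2.2}$$
the second bound by the spectral theorem. Some $y\in B(0,r)$ has $u_n(y)\le4/V(r)$. So (2.1) gives $q_n\le 4/V(r)+(Crq_n/n)^{1/2}$, and hence
$$q_n\le 8/V(r)+Cr/n.\tag{2.3}$$

## 3. Good boxes

Let $m\ge1$ be an integer and $\lambda\ge1$. Call $(x,m)$ *$\lambda$-good* if, for all $y\in\Lambda(x,4m)$ and $0<s\le\lambda^{-2}$,
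$$\operatorname{diam}B(y,sm^\beta)\le\lambda s^{1/2}m,\qquad |B(y,sm^\beta)|\ge\lambda^{-1}s^3m^3.\tag{3.1}$$
Otherwise call it *$\lambda$-bad*.

Write $\rho=\lambda^{-2}m^\beta$. For a good pair, each of the balls $B(y,\rho)$ has diameter at most $m$ and volume at least $\lambda^{-7}m^3$. Among the vertices of a path that lie in $\Lambda(x,4m)$, take every $(\lfloor2\rho\rfloor+1)$-th. Their $\rho$-balls are disjoint subsets of $\Lambda(x,5m)$. Thus, for a good pair,
$$\text{every path in $U$ has at most $C\lambda^7m^\beta$ vertices in }\Lambda(x,4m).\tag{3.2}$$

**Lemma 3.** *There is a function $\varepsilon(\lambda)=Ce^{-c\lambda^a}$ such that $n$ pairs $(x_i,m_i)$ are all $\lambda$-bad with probability at most $\varepsilon(\lambda)^n$ in each of these cases:*

1. *the boxes $\Lambda(x_i,6m_i)$ are disjoint;*
2. *all $m_i$ equal $m$, and the $x_i$ are distinct points of $m\mathbb Z^3$.*

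*Proof.* **One pair.** For $j\ge0$ put $r_j=2^{-j}m^\beta$ and $v_j=\lambda^{-1}8^{-j}m^3$. Call $z$ *$j$-atypical* if
$$|B(z,r_{j+1})|<v_j\quad\text{or}\quad B(z,2r_j)\not\subset\Lambda(z,\lambda2^{-j/2}m).$$
Since $1<\beta<2$, (F1) bounds the probability of this by $C\exp(-c(\lambda2^j)^a)$. Also by (F1),
$$\sum_z\mathbf P\big(B(z,m^\beta)\cap\Lambda(4m)\ne\emptyset\big)^{1/2}\le Cm^3 .$$
Let $N_j$ count the $j$-atypical $z$ with $d(z,\Lambda(4m))\le m^\beta$. Cauchy–Schwarz gives $\mathbf EN_j\le Cm^3\exp(-c(\lambda2^j)^a)$. So, with probability at least $1-Ce^{-c\lambda^a}$, we have $N_j<v_{j+1}$ for all $j$.

On this event, $|B(y,r_j)|\ge v_j$ for all $j$ and all $y\in\Lambda(4m)$. This is trivial for large $j$. If it holds for $j+1$, then $B(y,r_{j+1})$ contains a point $z$ that is not $j$-atypical, and
$$B(z,r_{j+1})\subset B(y,r_j)\subset B(z,2r_j).$$
This proves it for $j$, and also shows $\operatorname{diam}B(y,r_j)\le2\lambda2^{-j/2}m$. Hence $(0,m)$ is $8\lambda$-good. A single pair is therefore $\lambda$-bad with probability at most $\varepsilon_0=Ce^{-c\lambda^a}$.

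**Several pairs.** Compute the balls in (3.1) in the subgraph of $U$ induced on $\Lambda(x,6m)$. Let $I$ be the event that some diameter bound fails for these local balls, and $D$ the event that some volume bound fails. Then $I$ is increasing and $D$ is decreasing.

The event $I$ implies that the pair is bad. Off $I$, the local balls lie in $\Lambda(x,5m)$, so they equal the true balls. Thus the pair is bad exactly on $I\cup D$.

In case 1, at least half of the pairs must satisfy their event $I$, or at least half their event $D$. By (F3) this has probability at most $(4\sqrt{\varepsilon_0})^n$. Case 2 reduces to case 1 by keeping the largest residue class modulo $13m$ and adjusting $\varepsilon$. ∎

## 4. Upper bounds on the probabilities

An *$m$-cube* is a set $x+[0,m)^3$ with $x\in m\mathbb Z^3$. It is good if $(x,m)$ is. An *animal* is a set of $m$-cubes connected through faces. At most $36^k$ animals of $k$ cubes contain a given cube.

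Suppose a path $\gamma$ in $U$ meets at least $k/2$ cubes that are $\lambda$-good, where $k\ge256$. Keeping one residue class modulo $4m$ gives at least $k/128$ points of $\gamma$ in good cubes, at mutual distances greater than $3m$. Their $\rho$-balls are disjoint, so
$$|\gamma|\ge\frac{k\rho}{256},\qquad |\{y:d(y,\gamma)\le\rho\}|\ge\frac{k\lambda^{-7}m^3}{128}.\tag{4.1}$$

**Proposition 4.** *Let $k\ge C$ be an integer and $m\ge C$ a power of two. With probability at least $1-2e^{-k}$:*

(a) $V(cm^\beta)\le km^3$;

(b) $B(0,ckm^\beta)\subset\Lambda(km)$;

(c) $V(Ckm^\beta)\ge ckm^3$;

(d) $q_n\ge c/(km^3)$ *for all* $n\le cm^{3+\beta}$.

*Proof.* Put $\lambda_j=2^{j/7}\lambda$. We require that every animal of $k$ $m$-cubes containing $0$ satisfies:

- (i) at least half of its cubes are $\lambda$-good;
- (ii) for each $0\le j\le\log_2m$, fewer than $k$ of the $2^{-j}m$-cubes inside it are $\lambda_j$-bad.

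By Lemma 3 this fails with probability at most
$$72^k\varepsilon(\lambda)^{k/2}+36^k\sum_j\big(e8^j\varepsilon(\lambda_j)\big)^k.$$
Fix $\lambda$ so that this is at most $2e^{-k}$, and assume (i) and (ii).

(a) If $B(0,\rho/2)$ met $k$ cubes, then by (i) it would contain a point $y$ of a good cube. It would then lie in $B(y,\rho)$, which meets at most $8$ cubes.

(b) A path from $0$ that leaves $\Lambda(km)$ meets at least $k$ cubes. Apply (i) to the first $k$ of them, and use (4.1).

(c) Consider a vertex of one of our animals. Either its $m$-cube is good, or for some $j\ge1$ it lies in a $\lambda_j$-good $2^{-j}m$-cube whose dyadic parent is $\lambda_{j-1}$-bad, or its $1$-cube is bad. By (ii) and (3.2), a path has at most
$$k+Ck\sum_{j\ge0}\lambda_j^7(2^{-j}m)^\beta\le Ckm^\beta$$
vertices in the animal, since $\beta>1$. Hence the first $Ckm^\beta$ steps of the future of $0$ meet at least $k$ cubes. Now use (i) and (4.1).

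(d) Let $y$ lie in a good cube, and let $\tau$ be the exit time from $B(y,\rho)$. Let $N$ count the vertices at $d$-distance $\lfloor\rho/2\rfloor$ from $y$ that lie on geodesics from $y$ to $B(y,\rho)^c$. Continuing these geodesics to $d$-distance $\lfloor\rho\rfloor$ gives $N$ points whose $\rho/2$-balls are disjoint. By (3.1) these balls lie in $\Lambda(y,2m)$ and have volume at least $cm^3$. So $N\le C$.

By the Nash-Williams inequality, the resistance $r_*$ from $y$ to $B(y,\rho)^c$ is at least $c\rho$. The killed Green function from $y$ equals $r_*$ at $y$ and is $1$-Lipschitz for $d$. Hence
$$E_y\tau\ge\tfrac{r_*}2\,|B(y,r_*/2)|\ge cm^{3+\beta},\qquad \max_zE_z\tau\le(2\rho+1)\mu(B(y,\rho))\le Cm^{3+\beta}.$$
Since $E_y\tau\le n+P_y(\tau>n)\max_zE_z\tau$, we get $P_y(\tau>n)\ge c$ for $n\le cm^{3+\beta}$.

Let $W$ be the union of the cubes reachable from the cube of $0$ by a face-to-face chain in which all cubes but possibly the last are bad. By (i), $W$ consists of at most $7k$ cubes. The walk from $0$ stays in $W$ up to and including its first visit to a good cube. So, for $n\le cm^{3+\beta}$, the position $X_n$ lies in the $m$-neighbourhood $W^+$ of $W$ with probability at least $c$. Finally, $q_n\ge P_0(X_n\in W^+)^2/\mu(W^+)$. ∎

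The borderline value of $\beta$ requires all scales at once.

**Proposition 5.** *Suppose $\beta=3/2$. For integers $J\ge C$ and powers of two $m\ge8^J$,*
$$\mathbf P\big(V(cm^{3/2})\ge8^Jm^3\big)\le C\exp(-c8^JJ^3).$$

*Proof.* Put $R=2^Jm$, and let $\kappa\in[J^2,2J^2)$ be a power of two. Let $b\ge5$ be a large integer constant, and let $\mathcal J$ be the set of multiples of $b$ in $[1,J-b]$. For $j\in\mathcal J$ put
$$t_j=2^jm,\qquad m_j=4^{-j}m/\kappa,\qquad n_j=t_j/m_j=8^j\kappa .$$
A *bad $j$-animal* is an animal of $n_j$ $m_j$-cubes, more than half of them $\lambda$-bad. Consider a path of diameter at least $t_j$. By (4.1), either its first $n_j$ cubes form a bad $j$-animal, or its length is at least $c\lambda^{-2}m^{3/2}/J$.

Let $r=\alpha m^{3/2}$, with $\alpha$ small in terms of $b$ and $\lambda$, and suppose $V(r)\ge R^3$. By Proposition 4(b) we may assume $B(0,r)\subset\Lambda(8^JJ^3m)$.

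At least $R^3/2$ points $x\in B(0,r)$ lie outside $\Lambda(R/4)$. For such an $x$, take the parts of the geodesic from $x$ to $0$ between its first visits to distances $t_j$ and $2t_j$ from $x$. These parts are edge-disjoint and have total length at most $r$. So, for at least half of the $j\in\mathcal J$, there is a bad $j$-animal in $\Lambda(x,3t_j)$.

By averaging, there are $H=\lceil|\mathcal J|/3\rceil$ levels $j$ at each of which this holds for at least $R^3/8$ points $x$. Choose such points greedily, more than $6t_j$ apart. At each of these levels we obtain $8^{J-j-5}$ disjoint bad $j$-animals, with $N=8^{J-5}\kappa$ cubes in total.

One animal can be chosen in at most $e^{CJ}36^{n_j}\le C^{n_j}$ ways. So the levels, the animals and their bad cubes can be chosen in at most $C^{NH}$ ways.

For each choice, discard every level-$i$ cube that is within distance $12m_i$ of a chosen cube of a level $j>i$. Being connected, a $j$-animal is covered by $C(1+n_jm_j/m_i)$ sets of diameter at most $2m_i$. The number of cubes discarded at level $i$ is thus at most
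$$CN\sum_{j\ge i+b}(8^{-j}+4^{i-j})\le N/4$$
if $b$ is large. At least $N/4$ bad cubes remain at each level. Keeping one residue class at each level leaves $cNH$ bad cubes to which case 1 of Lemma 3 applies.

The total probability is at most $C^{NH}\varepsilon(\lambda)^{cNH}\le e^{-NH}$ for large $\lambda$. Since $NH\asymp8^JJ^3$, the proposition follows. ∎

## 5. Steering the tree

### 5.1 Two preliminary lemmas

**Lemma 6.** *There is $D$ such that $\mathbf P(A_{DR}\cap\Lambda(3R)=\emptyset)\ge1/2$ for all large integers $R$.*

*Proof.* Fix $\lambda$ with $\varepsilon(\lambda)\le1/4$. Suppose $m$ is large and $(0,m)$ is $\lambda$-good. Call $y$ *deep* if its past is not contained in $\Lambda(y,m)$. Let $Z\subset\Lambda(3m)$ be a maximal set with mutual $d$-distances greater than $\rho/2$. By (3.1), $|Z|\le C$.

A deep $y\in\Lambda(2m)$ has in its past a vertex $y'\in\Lambda(3m)$ with $d(y,y')=\lfloor\rho\rfloor$. A point of $Z$ within $d$-distance $\rho/2$ of $y'$ is also in the past of $y$. So the deep vertices of $\Lambda(2m)$ lie on the first $2\rho$ steps of the futures of $Z$.

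For $1/m\le\alpha\le1/\lambda$, these deep vertices are therefore covered by $C\alpha^{-2}$ balls $B(y,\alpha^2m^\beta)$ with $y\in\Lambda(2m)$. Each ball has diameter at most $\lambda\alpha m$. So at most $C\alpha m^3$ points of $\Lambda(m)$ are within distance $\alpha m$ of a deep vertex.

By translation invariance, $\Lambda(\alpha m)$ contains a deep vertex with probability at most $1/4+C\alpha$. Take $1/\alpha$ to be a large integer, $m=3R/\alpha$ and $D=6/\alpha$. ∎

**Lemma 7.** *There is $\delta\in(0,1/16)$ such that the following holds for all large $w$. If $A\cap\Lambda(w/3)=\emptyset$, then with probability at least $1/2$ every point of $\Lambda(\delta w)$ is joined to $0$ by a path of $F_A$ inside $\Lambda(w/8)$.*

*Proof.* First consider $U$. Let $s\le t/4$ be a positive integer and $y\in\Lambda(2s)$. Start Wilson's algorithm at $0$ and then at $y$. These points are joined inside $\Lambda(t)$ if the second walk hits the future of $0$ before leaving $\Lambda(\sqrt{st})$, and the first walk does not return to $\Lambda(\sqrt{st})$ after leaving $\Lambda(t)$. By (F2), $y$ fails to be so joined with probability at most $C(s/t)^a$.

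If $(0,s)$ is $\lambda$-good and some $y\in\Lambda(s)$ fails, then all points of $B(y,\lambda^{-2}s^\beta)\subset\Lambda(2s)$ fail. There are at least $\lambda^{-7}s^3$ of them. By Markov's inequality, some point of $\Lambda(s)$ fails with probability at most $\varepsilon(\lambda)+C\lambda^7(s/t)^a$. This is at most $1/4$ when $\lambda$ is large and then $s/t$ is small.

Now compare $F_A$ with $U$. Let $H$ be the Green function of $\mathbb Z^3$ minus the Green function killed on $A$. On $\Lambda(w/4)^2$ it is harmonic in each variable and takes values in $[0,C/w]$. For an edge $e=yz$ in $\Lambda(w/8)$, Kirchhoff's formula and the difference estimate for harmonic functions give
$$\mathbf P(e\in U)-\mathbf P(e\in F_A)=\tfrac16\big(H(y,y)-2H(y,z)+H(z,z)\big)\le Cw^{-3}.$$
In the coupling $F_A\subset U$, the two therefore agree on $\Lambda(t)$, for $t\le w/8$, with probability at least $1-C(t/w)^3$. Take $t/w$ to be a small constant, and then $\delta$ much smaller. ∎

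### 5.2 One step

A *block* is a lattice cube $Q=x+[0,w)^3$ whose side $w$ is a power of two exceeding a large constant. Its *centre* is $x_Q=x+\frac w2(1,1,1)$, and its *core* is $K(Q)=\Lambda(x_Q,\delta w)$. Two disjoint blocks are *adjacent* if their sides differ by a factor of at most $2$ and, as solid cubes, a face of one is contained in a face of the other.

**Lemma 8.** *There are $c>0$ and $M\ge1$ with the following properties. Let $Q$ be a block of side $w$ disjoint from $A$. Let $\eta$ be the union of the paths in $F_A$ from the points of $K(Q)$ to $A$.*

*(a) Suppose $Q'$ is adjacent to $Q$ and $K(Q')\subset A$. Then, with probability at least $c$:*

- *$\eta$ is a tree in $Q\cup Q'$ with exactly one vertex in $A$, called its foot;*
- *every path in $\eta$ has length at most $Mw^\beta$;*
- *every path in $\eta$ of diameter at least $w/8$ has length at least $w^\beta/M$.*

*(b) If $Q'$ is any cube of side $2w$ disjoint from $Q$, then with probability at least $c$, $\eta$ is a tree avoiding $Q'$.*

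*Proof.* By Lemma 7, with probability at least $1/2$ the subtree spanned by $K(Q)$ is some tree $T\subset\Lambda(x_Q,w/8)$. The event that this subtree equals a given such $T$ is the event $T\subset F_A$. Conditionally on it, the path from $T$ to $A$ is a loop-erased walk in the graph with $T$ contracted.

Wait until this walk reaches distance $w/4$ from $x_Q$. In case (a), by the Harnack inequality, it then has probability at least $c'$ of reaching $K(Q')$ before leaving $(Q\cup Q')\setminus\Lambda(x_Q,w/8)$. In case (b), it has probability at least $c'$ of never hitting $Q'\cup\Lambda(x_Q,w/8)$. Stopping the walk on $A$ proves (b), and gives the first property in (a) with probability at least $c'/2$.

The existence of a path in $Q\cup Q'$ violating one of the two length bounds is an increasing event. By (F3) it is at most as likely for $F_A$ as for $U$. For $U$, by (3.1) and (3.2), it forces $(x_Q,w)$ to be $\lambda$-bad once $M\ge C\lambda^7$. Choose $\lambda$ with $\varepsilon(\lambda)\le c'/4$. ∎

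### 5.3 Plans

Let $R$ be a power of two and $\Omega=z+[0,R)^3$. A *plan* in $\Omega$ is a rule producing a sequence of disjoint blocks in $\Omega$, as follows.

- The first block is deterministic and has corner $z$.
- Each later block is adjacent to a designated earlier block, its *parent*.
- The last block is deterministic and has centre $0$.

The other blocks may depend on what has been revealed so far.

Let $w$ be the side of the first block. We precede the plan by the chain of blocks $z+[-2t,-t)\times[0,t)^2$ for $t=R,R/2,\dots,w$, followed by $z+[-w,0)\times[0,w)^2$. This last one is the parent of the first block of the plan. All blocks lie in $\Lambda(3R)$.

To *execute* the plan, reveal $A_{DR}$ and require that it misses $\Lambda(3R)$. Then, for each block $Q$ in turn, reveal the futures of $K(Q)$, and call the new part the *piece* $\eta(Q)$. For the very first block, require the conclusion of Lemma 8(b) with $Q'=z+[-R,R)^3$. For all others, require the conclusion of Lemma 8(a) with $Q'$ the parent. The execution *succeeds* if all requirements are met.

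As long as no requirement has failed, the next block is disjoint from the revealed set. So, by (F4), each step succeeds with conditional probability at least $c$.

On success, the only pieces that meet a block $Q\subset\Omega$ are those of $Q$ and of its boundedly many children. This has two consequences.

**(P1)** The union $\eta^+(Q)$ of these pieces is a tree. Its $d$-diameter is at most $Cw^\beta$, where $w$ is the side of $Q$.

**(P2)** Suppose that, for $0\le i\le n$, the block $Q_i\subset\Omega$ has side $w$ and $Q_{i+1}$ is its only child. Let $z_i$ be the foot of $\eta(Q_i)$. Then the future of $z_{n+1}$ passes through $z_n,\dots,z_1$, and
$$\lfloor n/8\rfloor\,w^\beta/M\le d(z_{n+1},z_1)\le nMw^\beta .$$

To see (P2), note that $z_{i+1}\in Q_i\cap\eta(Q_i)$, and that the future of $z_{i+1}$ runs inside $\eta(Q_i)$ to $z_i$. Nine consecutive feet lie in nine disjoint blocks of side $w$, so they have diameter greater than $w$. Thus one of the eight paths between them has diameter at least $w/8$.

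Call an event $E$ *$(R,k)$-attainable* if there is a plan in a cube of side $R$ such that:

- the plan uses at most $k$ blocks, each of side at least $R/k$;
- whenever the execution succeeds, $E$ has conditional probability at least $1/2$ given everything revealed.

**Lemma 9.** *There is $C$ such that:*

*(a) every $(R,k)$-attainable event has probability at least $e^{-Ck}$;*

*(b) if, for all large $i$, $E_i$ is $(2^{i^2},k_i)$-attainable with $k_i\le(\log i)/C$, then with positive probability infinitely many $E_i$ occur.*

*Proof.* An execution has $O(k)$ steps, so (a) follows from Lemmas 6 and 8.

For (b), put $R_i=2^{i^2}$ and $I_i=\{A_{DR_i}\cap\Lambda(3R_i)=\emptyset\}$. Let $S_i$ be the event that the $i$-th execution meets all requirements before its last block. All earlier blocks lie outside $\Lambda(DR_{i-1})$, so $S_i\in\mathcal G_{DR_{i-1}}$.

For $n<i\le2n$, we have $\mathbf P(S_i\mid\mathcal G_{DR_i})\ge p:=(2n)^{-1/2}$ on $I_i$. Conditioning successively on $\mathcal G_{DR_{n+1}}\supset\mathcal G_{DR_{n+2}}\supset\cdots$ gives
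$$\mathbf E\prod_{i=n+1}^{2n}\mathbf 1_{S_i^c}\,(1-p)^{-\mathbf 1_{I_i}}\le1.$$
By Lemma 6, at least $n/4$ of these events $I_i$ occur with probability at least $1/3$. So some $S_i$ with $n<i\le2n$ occurs with probability at least $1/3-(1-p)^{n/4}$, which exceeds $1/4$ for large $n$.

The event that $i$ is the largest such index is determined by what the $i$-th execution reveals before its last block. Given this event, $E_i$ has probability at least $c$. Hence $\mathbf P(\bigcup_{i>n}E_i)\ge c/4$ for all large $n$. ∎

## 6. Small volume and large heat kernel

**Proposition 10.** *Let $N,m$ be large powers of two and $k=N^3$. The event*
$$V(ckm^\beta)\le Ckm^3\qquad\text{and}\qquad q_n\ge\frac c{km^3}\ \text{ for all }n\le ck^2m^{3+\beta}$$
*is $(Nm,k)$-attainable.*

*Proof.* Divide a cube of side $Nm$ into $k$ blocks of side $m$. Order them along a Hamiltonian path from the corner, and translate so that the last has centre $0$. Suppose the execution succeeds.

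By (P2), the future of $0$ contains a vertex $y\in\Omega$ with $r:=d(0,y)\ge ckm^\beta$. Since $y\notin A_{DNm}$, the past of $y$ lies in $\Lambda(DNm)$. This past contains $B(0,r)$, which proves the first claim.

The cores of the last $ck$ blocks lie in $B(0,r/4)$, so $V(r/4)\ge ckm^3$. Let $G=\sum_{t<n}p_t(0,\cdot)$. Then $\sum G\mu=n$ and $\mu\Delta G=\mathbf 1_0-P_0(X_n=\cdot)$. Summing the latter identity over one side of an edge shows that $G$ is $1$-Lipschitz for $d$. So, for $n\le ck^2m^{3+\beta}$,
$$G(0)\le r/4+n/V(r/4)\le r/2 .$$

Let $f$ decrease linearly from $1$ to $0$ along the geodesic from $0$ to $y$, and be constant on the branches off it. Then $\mu\Delta f=(\mathbf 1_0-\mathbf 1_y)/r$. Also $f$ is supported in the past of $y$, so $\|f\|^2\le Ckm^3$. Therefore
$$1=\Pi^nf(0)+\sum_{t<n}\Pi^t\Delta f(0)\le q_n^{1/2}\|f\|+\frac{G(0)}r\le(Ckm^3q_n)^{1/2}+\frac12 .\qquad∎$$

## 7. Large volume and small heat kernel

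We join the origin to $L$ cores by a binary tree of channels that get narrower towards the root. The surrounding space is filled first, so that little volume hangs from the channels.

### 7.1 The plan

Fix $\theta\in(0,1]$, a power of two $h\ge8M^2$, and a much larger power of two $S$. Constants may depend on these unless stated otherwise. Let $J\ge1$ and $L=8^J$, and let $w\ge CL$ be a power of two. Put $m=8Sw$ and $R=2^{J+2}m$. For $0\le j<3J$ put
$$b_j=2^{\lfloor j/3\rfloor}m,\qquad w_j=2^{-\lfloor\theta j\rfloor}w,\qquad \ell_j=Mb_jw_j^{\beta-1}\asymp2^{j(\frac13-\theta(\beta-1))}w^\beta .$$
Since $1<\beta\le5/3$,
$$S2^{j/3}w_j^\beta\le\ell_j\le C2^{j/3}w^\beta,\qquad \ell_i\le C2^{(j-i)/3}\ell_j\quad(i\le j).\tag{7.1}$$
We describe the plan in $\Omega=[0,R)^3$, with basis vectors $e_0,e_1,e_2$. Afterwards we translate it so that the last block has centre $0$.

**The skeleton.** Start at the centre of $\Omega$, called the root. For $j=3J-1,\dots,0$, draw from each current endpoint $v$ the two *level-$j$ segments* $[v,v\pm b_je_{j\bmod3}]$. This gives a binary tree with $L$ leaves and $2^{-j}L$ segments of level $j$. It lies in $[R/4+m,3R/4-m]^3$ and consists of edges of the lattice $m\mathbb Z^3$.

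Everything drawn below the two segments at $v$ stays at distance at least $m$ from the plane through $v$ perpendicular to them. That plane contains the segment arriving at $v$. Hence segments meet only at their common endpoints in the tree, and disjoint segments are at distance at least $m$.

For a segment $\sigma$ of level $j$, write $w_\sigma=w_j$. Put
$$\mathcal R_\sigma=\sigma+[0,hw_\sigma)^3,\qquad\mathcal R=\bigcup_\sigma\mathcal R_\sigma .$$

**Shield blocks.** Define the $1/S$-Lipschitz function
$$\omega(x)=\min\Big\{w,\ \min_\sigma\big(w_\sigma+\operatorname{dist}(x,\sigma)/S\big)\Big\}.$$
Partition $\Omega$ into the maximal dyadic cubes $Q$ whose side is at most $\min_Q\omega$. On such a cube of side $s$ we have $s\le\omega\le3s$. So cubes that contain neighbouring lattice points are adjacent blocks.

On $\mathcal R_\sigma$ we have $w_\sigma/2\le\omega\le2w_\sigma$. Since $\mathcal R_\sigma$ is a union of dyadic cubes of side $hw_\sigma$, any cube of the partition that meets $\mathcal R_\sigma$ lies inside it. So $\Omega\setminus\mathcal R$ is a union of cubes of the partition. We call these the *shield blocks*.

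The set $\Omega\setminus\mathcal R$ is connected. Indeed, increasing a coordinate within an $m$-cube never leads into $\mathcal R$, so each point is joined to the upper corner of its $m$-cube. The axis-parallel lines through these corners avoid $\mathcal R$, because each point of $\mathcal R$ has two coordinates with residues below $m/8$ modulo $m$.

The plan begins with all the shield blocks, ordered along a spanning tree rooted at the corner block.

**Channel blocks.** At each vertex $v$ of the skeleton place the *junction block* $v+[0,w_v)^3$, where $w_v$ is the largest $w_\sigma$ among the segments at $v$. Along each $\sigma$ place the *axis blocks* $x+[0,w_\sigma)^3$, for $x\in\sigma\cap w_\sigma\mathbb Z^3$, omitting those inside junction blocks. These blocks are disjoint, lie in $\mathcal R$ and cover the skeleton. Consecutive ones are adjacent.

Let $v_0$ be the leaf with all coordinates minimal. The cube $v_0-we_0+[0,w)^3$ misses $\mathcal R$, and $\omega=w$ on it. So it is a shield block, and we make it the parent of the junction block at $v_0$. From $v_0$ we traverse the whole skeleton, block by block, with the detours described next. The last block of the plan is the root's junction block shifted by its own side in direction $e_0$.

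All blocks other than shield blocks are called *channel blocks*.

**Detours.** These make channels of the same level almost equally long. On a level-$j$ segment, divide the axis blocks further than $5hw_j$ from both ends into *stages*. A stage leads from an axis block $Q$, through the next axis block $Q'$, to the one after it. It can be run in two ways.

- *Directly.* This uses $2$ new blocks.
- *By a hairpin.* Go $h-1$ blocks from $Q$ in a fixed positive coordinate direction perpendicular to the segment, then one block forward, then back down to $Q'$, and then forward. This uses $2h$ new blocks, all in $\mathcal R_\sigma$ and disjoint from all other blocks.

By (P2), a direct stage lengthens the path through the feet by at most $2Mw_j^\beta$. A hairpin lengthens it by between $2Mw_j^\beta$ and $2hMw_j^\beta$.

After $i$ stages, use a hairpin exactly when the length gained so far is less than $2iMw_j^\beta$. By induction, the length gained is always within $2hMw_j^\beta$ of this target. There are $b_j/(2w_j)-O(h)$ stages. So the path through the feet that lie in blocks strictly between the two junction blocks has length $\ell_j+O(w_j^\beta)$, with a constant independent of $S$. Call this path the *spine* of $\sigma$.

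**The number of blocks.** There are at most $27\sum_{x\in\Omega}\omega(x)^{-3}$ shield blocks. Points with $\omega=w$ contribute at most $CL$ to this sum. The points where the minimum defining $\omega$ is attained at a given level-$j$ segment contribute at most
$$Cb_j\sum_{t\ge0}(t+1)(w_j+t/S)^{-3}\le Cb_j/w_j .$$
That segment also carries at most $Cb_j/w_j$ channel blocks. So the plan has at most $k$ blocks, all of side at least $R/k$, where
$$k=C\sum_j2^{-j}L\,\frac{b_j}{w_j}\asymp L\sum_{j<3J}2^{j(\theta-\frac23)}.\tag{7.2}$$

**The resulting tree.** Assume from now on that the execution succeeds. Let $\mathcal Y$ be the set of feet of the $L$ leaf blocks, and let $\mathcal T$ be the subtree of $U$ spanned by $\{0\}\cup\mathcal Y$.

The spines are joined through the trees $\eta^+(Q)$ of the junction blocks, which are edge-disjoint from the spines. By (P1), $\mathcal T$ is thus a subdivision of the skeleton together with an arc from $0$ to the root. The arc corresponding to a level-$j$ segment has length
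$$\ell_j+O(w_j^\beta),\tag{7.3}$$
and the arc from $0$ has length $O(w_{3J-1}^\beta)$. These constants do not depend on $S$. By (7.1), we can take $S$ so large that the length (7.3) is at least $\ell_j/2$.

### 7.2 Large volume

**Proposition 11.** *For a suitable $\theta$, with $r=C\sum_j\ell_j$ and $k$ as in (7.2), the event $V(r)\ge c\,\varphi(k)\,r^{3/\beta}$ is $(R,k)$-attainable.*

*Proof.* The cores of all leaf blocks lie in $B(0,r)$, so $V(r)\ge cLw^3$. Choose $\theta$ as follows.

- If $\beta>3/2$, take $\frac1{3(\beta-1)}<\theta<\frac23$. Then $k\asymp L$ and $r\asymp w^\beta$.
- If $\beta=3/2$, take $\theta=\frac23$. Then $k\asymp LJ$ and $r\asymp Jw^{3/2}$.
- If $\beta<3/2$, take $\frac23<\theta<\min\{1,\frac1{3(\beta-1)}\}$. Then $k\asymp L^{\frac13+\theta}$ and $r\asymp L^{\frac13-\theta(\beta-1)}w^\beta$.

In each case $Lw^3\asymp\varphi(k)\,r^{3/\beta}$. ∎

### 7.3 The current spreads evenly

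**Lemma 12.** *The unit current from $0$ to $\mathcal Y$ in $\mathcal T$ is at most $C2^j/L$ on each arc of level $j$.*

*Proof.* For an arc of level $j$, consider the resistance from its top, through the arc, to the leaves below it. Let $r_j^+$ and $r_j^-$ be the largest and smallest of these resistances. By the series and parallel laws and (7.3),
$$r_j^+-r_j^-\le Cw_j^\beta+\tfrac12(r_{j-1}^+-r_{j-1}^-),\qquad r_j^-\ge\ell_j/2,$$
where $r_{-1}^\pm=0$. By (7.1),
$$r_j^+-r_j^-\le C\sum_{i\le j}2^{i-j}2^{-i/3}\ell_i\le C2^{-j/3}\ell_j .$$
So a level-$j$ arc takes at most a fraction $\frac12(1+C2^{-j/3})$ of the current arriving at its top. The product of the factors $1+C2^{-j/3}$ converges. ∎

### 7.4 Little volume hangs from the channels

Let $A$ be the set revealed by the execution. In the rest of Section 7, probabilities and $L^2$ norms are conditional on everything revealed. Let $\zeta_x$ be the future of $x$ stopped on $A$. For a channel block $Q$, put
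$$\mathcal B(Q)=\{x:\zeta_x\text{ ends in }\eta(Q)\},\qquad Y_Q=\sum_{x\in\mathcal B(Q)}\big(1+|\zeta_x|/w^\beta\big)^{1/2}.$$

**Lemma 13.** *If $S$ is large enough, then $\|Y_Q\|_{L^2}\le Cs^3$ for every channel block $Q$ of side $s$.*

*Proof.* Every $x\in\Omega$ is within distance $2h\omega(x)$ of a block whose side lies between $\omega(x)/3$ and $4\omega(x)$. If $x\notin\mathcal R$, take the shield block containing $x$. If $x\in\mathcal R_\sigma$, take the axis or junction block containing the nearest point of $\sigma$. The core of this block lies in $A$. So simple random walk from $x$ hits $A$ before moving distance $4h\omega(x)$ with probability at least some $c_0>0$ that is independent of $S$.

For $Ss\le t\le R/8$, the box $\Lambda(x_Q,t)$ lies in $\Omega$, and $\omega\le3t/S$ on it. By the strong Markov property, a walk gets from outside $\Lambda(x_Q,t)$ to $\Lambda(x_Q,t/2)$ before hitting $A$ with probability at most $(1-c_0)^{cS/h}$, where $c$ is absolute. Choose $S$ so that this is at most $2^{-20}$.

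We have $\eta(Q)\subset\Lambda(x_Q,3s)$. Iterating over dyadic scales shows that a walk started outside $\Lambda(x_Q,t)$ first hits $A$ in $\eta(Q)$ with probability at most $C(s/t)^{20}$. This bound extends to all $t$, because $A$ contains the complement of $\Lambda(DR)$.

For $t=4s,8s,\dots$, let $W_t$ be the greatest length of a path of $F_A$ in $\Lambda(x_Q,t)$. By (F3), (3.2) and Lemma 3, $\|W_t\|_{L^2}\le Ct^\beta$.

Classify each $x\in\mathcal B(Q)$ by the least such $t$ with $\zeta_x\subset\Lambda(x_Q,t)$. By the strong Markov property, a given $x\in\Lambda(x_Q,t)$ belongs to class $t$ with probability at most $C(s/t)^{20}$. Since $s\le w$, the inequalities of Minkowski and Cauchy–Schwarz give
$$\|Y_Q\|_{L^2}\le C\sum_t t^3\,(s/t)^5\,(t/s)^{\beta/2}\le Cs^3 .\qquad∎$$

### 7.5 Small heat kernel

**Proposition 14.** *Fix $\frac4{3(1+\beta)}<\theta<\frac23$, which is possible because $\beta>1$. Then $k\asymp L$, and the event*
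$$q_n\le\frac C{Lw^3}\quad\text{for all }n\ge w^{3+\beta}$$
*is $(R,k)$-attainable.*

*Proof.* The relation $k\asymp L$ follows from (7.2). Define
$$\mathcal N(f)^2=w^{-3}\|f\|^2+w^\beta\mathcal E(f).$$
Let $y$ be the foot of a leaf block $Q$. Apply (2.1) inside $\eta(Q)$ to $y$ and each point of $K(Q)$, and average over $K(Q)$. The cores are disjoint and the pieces are edge-disjoint, so
$$\sum_{y\in\mathcal Y}f(y)^2\le C\mathcal N(f)^2.\tag{7.4}$$

**A representation of $u(0)$.** Let $g$ be the voltage of the unit current in Lemma 12, with $g=0$ on $\mathcal Y$. Extend $g$ to be constant on each component of $U$ with the edges of $\mathcal T$ removed.

Everything revealed before the channel blocks lies in the same component as the foot of the block at $v_0$, where $g=0$. So $g$ is supported in the finite union of the sets $\mathcal B(Q)$.

Let $\nu(y)\le C/L$ be the current arriving at $y\in\mathcal Y$. Then $\mu\Delta g=\mathbf 1_0-\nu$. So, for every $u\in\ell^2(\mu)$,
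$$u(0)=\sum_{y\in\mathcal Y}\nu(y)u(y)+\langle g,\Delta u\rangle .\tag{7.5}$$
By (7.4), the first term is at most $CL^{-1/2}\mathcal N(u)$ in absolute value.

**The second term.** Assign each channel block to its segment. A junction block goes to one of the segments at its vertex, and the last block goes to a segment at the root. Let $Y_\sigma$ be the sum of $Y_Q$ over the blocks of $\sigma$, and let $\mathcal B_\sigma$ be the union of their sets $\mathcal B(Q)$. For $\sigma$ of level $j$, Lemma 13 gives
$$\|Y_\sigma\|_{L^2}\le Cb_jw_j^2.$$

Choose $y_\sigma\in\mathcal Y$ below $\sigma$, and let $x\in\mathcal B_\sigma$. The geodesic from $x$ to $y_\sigma$ enters $\mathcal T$ on the arc of $\sigma$ or on an arc touching it. So Lemma 12, (P1), (7.1) and (7.3) give
$$g(x)\le\frac CL\sum_{i\le j}2^i\ell_i\le\frac{C2^j\ell_j}L,\qquad d(x,y_\sigma)\le|\zeta_x|+C2^{j/3}w^\beta .$$
Let $\mathcal E_\sigma(f)$ be the energy of $f$ on the union of these geodesics over $x\in\mathcal B_\sigma$. By (2.1),
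$$\sum_{x\in\mathcal B_\sigma}|f(x)|\le C2^{j/6}\,Y_\sigma\,\big(f(y_\sigma)^2+w^\beta\mathcal E_\sigma(f)\big)^{1/2}.$$

These geodesics lie in the sets $\mathcal B(Q)$, where $Q$ ranges over the channel blocks on or below $\sigma$ and their children. So each edge is used by boundedly many $\sigma$ of a given level. The points $y_\sigma$ of a given level are distinct. Cauchy–Schwarz and (7.4) now give, for all $f$,
$$|\langle g,f\rangle|\le\Xi\,\mathcal N(f),\qquad \Xi=C\sum_j\frac{2^{7j/6}\ell_j}L\Big(\sum_{\sigma\text{ of level }j}Y_\sigma^2\Big)^{1/2}.$$
There are $2^{-j}L$ segments of level $j$. Hence, by the choice of $\theta$,
$$\mathbf E\,\Xi\le CL^{-1/2}\sum_j2^{2j/3}b_j^2w_j^{1+\beta}\le CL^{-1/2}w^{3+\beta}\sum_j2^{j(\frac43-\theta(1+\beta))}\le CL^{-1/2}w^{3+\beta}.$$

**Conclusion.** By Markov's inequality and (7.5), with conditional probability at least $1/2$,
$$|u(0)|\le CL^{-1/2}\big(\mathcal N(u)+w^{3+\beta}\mathcal N(\Delta u)\big)\qquad\text{for all }u\in\ell^2(\mu).$$
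Take $u=u_n$ with $n\ge w^{3+\beta}$. By (2.2), the bracket is at most $C(q_n/w^3)^{1/2}$, while $u_n(0)\ge q_n$. So $q_n\le C/(Lw^3)$. ∎

## 8. Proofs of the theorems

**Proof of Theorem 2.** The scales are related as follows.

- If $n\asymp m^{3+\beta}$, then $(km^3)^{-1}\asymp n^{-3/(3+\beta)}k^{-1}$.
- If $n\asymp k^2m^{3+\beta}$, then $(km^3)^{-1}\asymp n^{-3/(3+\beta)}k^{(3-\beta)/(3+\beta)}$.
- If $r\asymp km^\beta$, then $km^3\asymp r^{3/\beta}k^{-(3-\beta)/\beta}$ and $(km)^3\asymp r^{3/\beta}k^{3(\beta-1)/\beta}$.

Since $V$ and $q$ are monotone, rounding $m$ or $w$ to a power of two in the appropriate direction costs only constants. Successive available values of $k$ have bounded ratios. The condition $t\le r^c$, or $t\le n^c$, ensures that $m$ and $w$ are as large as required.

For the upper bounds, take $k$ to be a small multiple of $t$ and apply the following.

- Small $q_n$: Proposition 4(d).
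- Large $q_n$: Proposition 4(c) and (2.3), with $r=Ckm^\beta$.
- Small $V(r)$: Proposition 4(c).
- Large $V(r)$: Proposition 4(a) if $\beta>3/2$, Proposition 5 with $8^JJ^3\asymp k$ if $\beta=3/2$, and Proposition 4(b) if $\beta<3/2$.

For the lower bounds, take $k$ comparable to a large multiple of $t$. Apply Lemma 9(a) to Propositions 10, 11 and 14. ∎

**Proof of Theorem 1.** We first show that the four limits do not depend on the root. For the volume, this follows from
$$B(x,r-d(0,x))\subset B(0,r)\subset B(x,r+d(0,x)).$$
For the heat kernel, put $T=\Pi^n(I+\Pi)$. Since $U$ is bipartite,
$$\big(p_{2n}(x,x)+p_{2n+2}(x,x)\big)^{1/2}=\sup_{\|f\|=1}Tf(x).$$
Also $\mathcal E(Tf)\le C/n$ when $\|f\|=1$. By (2.1), the values of this square root at $x$ and at $0$ differ by at most $C(d(0,x)/n)^{1/2}$. The normalizations in Theorem 1 are regularly varying and much larger than $1/n$, and $p_{2n}(x,x)$ is monotone in $n$. So the limits at $x$ and $0$ agree.

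By ergodicity, the four limits are deterministic constants $c_1,\dots,c_4\in[0,\infty]$.

Apply the upper bounds of Theorem 2 with $r=2^i$ or $n=2^i$, and with $t=C\log i$. The Borel–Cantelli lemma and monotonicity give $c_1,c_3>0$ and $c_2,c_4<\infty$.

Finally, apply Propositions 10, 11 and 14 with $R=2^{i^2}$ and the largest available $k_i\le(\log i)/C$. The corresponding radii $r$ and times $n$ satisfy $\log\log r\asymp k_i$ and $\log\log n\asymp k_i$. By Lemma 9(b) and the scale relations above, each of the inequalities
$$c_1<\infty,\qquad c_2>0,\qquad c_3<\infty,\qquad c_4>0$$
holds with positive probability. The constants are deterministic, so all four inequalities hold. ∎
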